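\documentclass[11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cz}{\mathsf{C}_0}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\FFM}{F_{\mathrm{FFM}}}
\newcommand{\ERO}{F_{\mathrm{ERO}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Stability of random MHS equilibria]{Stability of random MHS equilibria in the non-resistive limit of the magnetic relaxation equations}
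\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Jeong, Pasqualotto and Sato obtained random magnetohydrostatic (MHS) equilibria on $\T^d$ as non-resistive limits of the randomly forced magnetic relaxation equations with hyper-viscosity $\gamma>d/2$. We extend their convergence theorem to all $\gamma\ge 0$. For $\gamma>d/2$ and non-degenerate noise, we prove that the limit almost surely satisfies the energy principle of ideal MHD, and that its linear response to the noise has finite mean energy. For $d=3$ it follows that, almost surely, no regular pressure surface contains a closed field line, and every finite Fourier mode realization is an eigenfield of the curl. Whether these eigenfields have positive probability remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magnetic relaxation equations}

Magnetic relaxation \cite{Mof85} looks for MHS equilibria
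\begin{equation}\label{MHS}
B\cdot\nabla B=\nabla p,\qquad \nabla\cdot B=0,
\end{equation}
by letting a frozen-in field lose energy through the friction of the fluid. One attraction of the method is that a state reached by lowering the energy ought to be stable \cite{Mof86}. For rigorous results on the deterministic magnetic relaxation equations (MRE) and related models, see \cite{Bre,BFV,CP,CL}. Abe, Jeong, Pasqualotto and Sato \cite{AJPS} proved a general convergence theorem after adding weak resistivity and weak noise, following Kuksin's construction for the Euler equations \cite{Kuk,KS}. Their system on $\T^d=\R^d/2\pi\Z^d$, $d\ge2$, is
\begin{equation}\label{MRE}
\begin{aligned}
\partial_tB+u\cdot\nabla B-B\cdot\nabla u&=-\kappa(-\Delta)^\alpha B+\sqrt\kappa\,\partial_t\zeta,\\
\nabla p&=B\cdot\nabla B-(-\Delta)^\gamma u,\\
\nabla\cdot u=\nabla\cdot B&=0,
\end{aligned}
\end{equation}
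where $0<\kappa\le1$ and $\alpha\ge1$. Ohmic resistivity is $\alpha=1$. The Darcy and Stokes laws are $\gamma=0$ and $\gamma=1$.

Let $H$ be the space of mean-zero solenoidal $L^2$ fields, and let $\mathcal T\subset H$ consist of the trigonometric polynomials. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and equip $V^s=H\cap H^s$ with the product $(v,w)_s=((-\Delta)^sv,w)$ and the norm $\|\cdot\|_s$. Let $\{e_j\}$ be an orthonormal basis of $H$ with $-\Delta e_j=\lambda_je_j$. For $d=3$ we also require $\nabla\times e_j=\tau_je_j$. The noise is
\[
\zeta=\sum_{j\ge1}b_je_j\beta_j(t),\qquad 0<\Cz=\sum_{j\ge1}b_j^2<\infty,
\]
with independent Brownian motions $\beta_j$. It is \emph{non-degenerate} if $b_j\ne0$ for all $j$. We put $\iota_j=1/\lambda_j$ for $d=2$ and $\iota_j=1/\tau_j$ for $d=3$, and
\[
I(B)=\sum_j\iota_j(B,e_j)^2,\qquad \cc=\sum_j\iota_jb_j^2 .
\]
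Thus $I$ is the mean-square potential or the helicity, and $\cc$ is its injection rate. For $d=2$ we always have $\cc>0$.

For $\gamma>d/2$, stationary solutions of \eqref{MRE} converge along a sequence $\kappa\to0$ to a random equilibrium in $V^\alpha$ \cite[Theorems 1.1 and 5.16]{AJPS}. For $d=2$, $\alpha=1$ and non-degenerate noise, its law $\mu_0$ is infinite dimensional, and the set $\FFM$ of equilibria in $\mathcal T$ is $\mu_0$-null \cite[Theorem 1.3]{AJPS}. For $d=3$, that paper leaves open which of
\[
\textrm{(C1)}\ \ \mu_0(\FFM)=1,\qquad \textrm{(C2)}\ \ \mu_0(\FFM)=0,\qquad \textrm{(C3)}\ \ 0<\mu_0(\FFM)<1
\]
occurs. It does not address stability, and the condition $\gamma>d/2$ excludes the Darcy and Stokes laws in every dimension. We know of no later work on these points.

\subsection{The statement of the main results}

\subsubsection{Convergence for all velocity laws}

\begin{defn}
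A \emph{stationary solution} of \eqref{MRE} is a stationary process $B_\kappa$ with paths in $C([0,\infty);H^{-1})\cap L^\infty_{\loc}([0,\infty);H)\cap L^2_{\loc}([0,\infty);V^\alpha)$, adapted to a filtration for which $\zeta$ is a Wiener process, which solves \eqref{MRE} in distributions with a mean-zero velocity $u_\kappa$ and satisfies
\begin{equation}\label{bounds}
\E\big(\kappa\|B_\kappa\|_\alpha^2+\|u_\kappa\|_\gamma^2\big)\le\frac{\kappa\Cz}{2},\qquad \E\, e^{\rho\|B_\kappa\|^2}\le K .
\end{equation}
Here $\rho=(2\sup_j b_j^2)^{-1}$ and $K=(\Cz+1)e^{\rho(\Cz+1)}$. A \emph{limit measure} is a weak limit on $H$ of the laws $\mu_\kappa$ of $B_\kappa(0)$ along a sequence $\kappa\to0$.
\end{defn}

The solutions of \cite{AJPS} are of this kind \cite[Lemma 5.1 and \S5.6.1]{AJPS}. Everything below therefore applies to the measures constructed there.

\begin{thm}[Convergence for all $\gamma\ge0$]\label{thmA}
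Let $d\ge2$, $\alpha\ge1$ and $\gamma\ge0$. The system \eqref{MRE} has a stationary solution for every $\kappa\in(0,1]$. There are a sequence $\kappa\to0$, stationary solutions $B_\kappa$ on one probability space, and a random field $B$ such that, almost surely,
\[
B_\kappa(x,t)\to B(x)\quad\textrm{in }C([0,\infty);H^{-\varepsilon})\cap L^2_{\loc}([0,\infty);H^{\alpha-\varepsilon})\quad\textrm{for all }\varepsilon>0 .
\]
The field $B$ is almost surely an MHS equilibrium in $V^\alpha$, and its law $\mu_0$ is a limit measure. If $d\in\{2,3\}$ and $\cc\ne0$, there are $C,a>0$ such that
\begin{equation}\label{smallball}
\mu_0(\|B\|<r)\le Cr^a,\qquad r>0 .
\end{equation}
For $\gamma>d/2$, the bound \eqref{smallball} holds for every limit measure.
\end{thm}

For $d=3$ and $\cc\ne0$, the results of \cite{AJPS} give $\mu_0\ne\delta_0$. By \eqref{smallball}, $B\neq0$ with probability one.

\subsubsection{The energy principle}

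For $B\in V^1$ and solenoidal fields $\xi,\eta$, set
\begin{equation}\label{defs}
T_B\xi=B\cdot\nabla\xi-\xi\cdot\nabla B,\qquad S_B\xi=(\nabla\xi+{}^t\nabla\xi)B,\qquad \Q_B(\xi,\eta)=(S_B\xi,T_B\eta).
\end{equation}
The number $\Q_B(\xi,\xi)$ is the second derivative of the energy $\frac12\|B\|^2$ when $B$ is pushed forward by the flow of $\xi$. We call an equilibrium \emph{stable} if $\Q_B(\xi,\xi)\ge0$ for all smooth solenoidal $\xi$. This is the energy principle of Bernstein, Frieman, Kruskal and Kulsrud \cite{BFKK} for an incompressible fluid. It is a linear criterion, and we make no claim about nonlinear stability. We also set
\begin{equation}\label{Theta}
\theta_B(v)=\sup_\xi\big\{2(S_B\xi,v)-\Q_B(\xi,\xi)\big\}\in[0,\infty],\qquad \Theta(B)=\sum_jb_j^2\,\theta_B(e_j),
\end{equation}
where the supremum is over smooth solenoidal fields. To second order, $\epsilon^2\theta_B(v)/2$ is the energy that displacements of size $\epsilon$ can release from $B+\epsilon v$. The following is the central result of the paper.

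\begin{thm}[Stability of random MHS equilibria]\label{thmB}
Let $d\ge2$, $\alpha\ge1$ and $\gamma>d/2$, and let the noise be non-degenerate. Every limit measure $\mu_0$ is concentrated on stable MHS equilibria and satisfies
\begin{equation}\label{FDI}
\int\big(2\|B\|_\alpha^2+\Theta(B)\big)\,\mu_0(dB)\le\Cz .
\end{equation}
Along the sequence defining $\mu_0$,
\begin{equation}\label{lower}
\liminf_{\kappa\to0}\frac1\kappa\,\E\|u_\kappa\|_\gamma^2\ge\frac12\int\Theta(B)\,\mu_0(dB),
\end{equation}
and the right-hand side is positive unless $\mu_0=\delta_0$.
\end{thm}

\begin{rem}
Without the term $\Theta$, and for $\alpha=1$, \eqref{FDI} is the bound \cite[(5.25)]{AJPS}. Hence that bound is always strict for non-degenerate noise. By \eqref{lower}, the order $\sqrt\kappa$ of the velocity is exact whenever $\mu_0\ne\delta_0$. Stability is a closed condition in $L^2$, so it holds on the whole support of $\mu_0$. For example, the cellular field in \cite[Figure 1]{AJPS} lies outside the support. Some assumption on the noise is necessary for this; see \S\ref{example}.
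\end{rem}

\subsubsection{Resonant surfaces and finite Fourier mode solutions}

For $d=3$, \eqref{MHS} reads $J\times B=\nabla P$ with $J=\nabla\times B$ and $P=p-|B|^2/2$. A \emph{regular pressure surface} is a closed connected surface on which $P$ is constant, and near which $B$ is $C^3$ and $\nabla P\ne0$. Such a surface is an invariant torus, and the field lines on it have a rotation number.

\begin{thm}[Absence of resonant surfaces]\label{thmC}
Let $d=3$ in Theorem \ref{thmB}. For $\mu_0$-almost every $B$, no regular pressure surface contains a closed field line. Consequently, the rotation number is irrational and locally constant on the family of these surfaces.
\end{thm}

For $\alpha>9/2$, almost every realization is $C^3$. Newcomb \cite{New} and Grad \cite{Gra} identified pressure gradients on rational surfaces as an obstruction to equilibria without symmetry. Smooth non-symmetric equilibria with nested pressure surfaces are now known to exist \cite{GLT,Lan}. Theorem \ref{thmC} concerns selection rather than existence: the noise imposes Grad's condition on all realizations, including symmetric ones.

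Let $\ERO\subset\FFM$ be the union of the eigenspaces of the curl in $H$.

\begin{thm}[Finite Fourier mode solutions]\label{thmD}
Let $d=3$ in Theorem \ref{thmB}. Then $\mu_0(\FFM\setminus\ERO)=0$. If moreover $\cc=0$, then \textup{(C1)} holds only when $\mu_0=\delta_0$.
\end{thm}

\begin{rem}
Theorem \ref{thmD} falls short of (C2). It reduces the trichotomy to the mass of the stable eigenfields of the curl. These include the ABC fields, on which $\Theta$ is bounded (Remark \ref{ABC}), so our criterion cannot exclude them. We also do not prove Theorem \ref{thmB} for $\gamma\le d/2$. Nor do we decide whether $\mu_0\ne\delta_0$ for non-degenerate noise when $d\ge4$, or when $d=3$ and $\cc=0$.
\end{rem}

\subsection{The outline of the proof}

In \S2 we construct stationary solutions by the Galerkin method, as in \cite{FG}. The bound \eqref{smallball} comes from a test function of energy and helicity for which the velocity dissipation has a favorable sign.

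In \S3 we collect the properties of $\Q_B$. In \S4 we keep the rescaled velocity $y_\kappa=u_\kappa/\sqrt\kappa$ in the limit. Conditionally on $B$, the second moments of its limit solve a Lyapunov equation whose drift is $\Q_B$. A negative eigenvalue of $\Q_B$ would require an eigenvector that the noise does not excite. The factorization $\Q_B=(S_B\,\cdot\,,T_B\,\cdot\,)$ rules this out. Summing over the positive eigenvalues gives \eqref{FDI}.

In finite dimensions, the avoidance of repelling sets by small-noise limits is classical \cite{FW,HJLY}. The term $\Theta$ is analogous to the second-order drift in Katzenberger's theorem on diffusions forced onto an attracting manifold \cite{Kat}. Our argument needs no such information about the set of equilibria.

In \S5 we show that a resonant surface makes $\Theta$ infinite, which is a variational form of the obstruction of Newcomb and Grad. We combine this with the classification of finite Fourier mode solutions by Kishimoto and Yoneda \cite{KY}.

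\section{The non-resistive limits for all $\gamma\ge0$}

We prove Theorem \ref{thmA}, together with an identity that is needed in \S5.

\subsection{Limit measures}

The field $T_B\xi$ is the divergence of an antisymmetric matrix, so it is solenoidal with mean zero. For smooth solenoidal $\xi$, set
\[
R_\xi(B)=\int_{\T^d}B\cdot(B\cdot\nabla\xi)\,dx=(B,T_B\xi).
\]
The first expression is a bounded quadratic form on $H$. The second equation of \eqref{MRE} is equivalent to
\begin{equation}\label{law}
(u,\xi)_\gamma=-R_\xi(B),\qquad\xi\in\mathcal T .
\end{equation}
This defines a distribution $u=u(B)$ for each $B\in H$. The function
\[
\|u(B)\|_\gamma^2=\sup_{\xi\in\mathcal T}\big(-2R_\xi(B)-\|\xi\|_\gamma^2\big)
\]
is lower semicontinuous on $H$. A field $B\in V^1$ is an equilibrium if and only if $u(B)=0$, and then $R_\xi(B)=0$ for all smooth solenoidal $\xi$.

\begin{prop}\label{limit}
If $\mu_\kappa\to\mu_0$ weakly on $H^{-1}$ as $\kappa\to0$, then $\mu_\kappa\to\mu_0$ weakly on $V^s$ for $0\le s<\alpha$. The measure $\mu_0$ is concentrated on equilibria in $V^\alpha$.
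\end{prop}

\begin{proof}
By \eqref{bounds}, $\{\mu_\kappa\}$ is tight on $V^s$. Lower semicontinuity gives $\int\|B\|_\alpha^2\,d\mu_0\le\Cz/2$ and $\int\|u(B)\|_\gamma^2\,d\mu_0=0$.
\end{proof}

\subsection{The Galerkin system}

Let $P_N$ be the projection onto the span of $e_1,\dots,e_N$. On $P_NH$ we consider
\begin{equation}\label{Gal}
dB=\big(P_NT_Bu(B)-\kappa(-\Delta)^\alpha B\big)dt+\sqrt\kappa\,dP_N\zeta .
\end{equation}
Put
\[
E=\|B\|^2,\qquad D=\|B\|_\alpha^2+\kappa^{-1}\|u\|_\gamma^2,\qquad W=\sum_j\lambda_j^\alpha\iota_j(B,e_j)^2 .
\]
By \eqref{law}, $(B,T_Bu)=-\|u\|_\gamma^2$. The field $T_Bu$ is also orthogonal to the gradient of $I$. For $d=3$ this is the identity $(u\times B,B)=0$. For $d=2$ and $B=\nabla^\perp\phi$ it is $(u\cdot\nabla\phi,\phi)=0$. It\^o's formula gives
\begin{align}
dE&=\kappa(\Cz-2D)\,dt+2\sqrt\kappa\sum_jb_j(B,e_j)\,d\beta_j,\label{dE}\\
dI&=\kappa(\cc-2W)\,dt+2\sqrt\kappa\sum_jb_j\iota_j(B,e_j)\,d\beta_j\qquad(d=2,3).\label{dI}
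\end{align}
For \eqref{Gal}, the $b_j$ with $j>N$ are replaced by zero, also in $\Cz$ and $\cc$.

\begin{rem}\label{Ito}
If $\gamma>d/2$, a stationary solution of \eqref{MRE} has $u\in L^2_{\loc}L^\infty_x$. Its drift therefore lies in $L^2_{\loc}H^{-\alpha}_x$ almost surely. It\^o's formula for the squared norm in a Gelfand triple \cite{KR} applies. By polarization it also applies to $(B,MB)$, for any symmetric operator $M$ that is bounded on $H$ and on $V^\alpha$. In particular, \eqref{dE} and \eqref{dI} hold for such solutions.
\end{rem}

\begin{prop}\label{Galprop}
The system \eqref{Gal} has a stationary solution satisfying \eqref{bounds}. For fixed $m>\max\{d/2+1,2\alpha\}$ and every $T>0$, this solution satisfies
\begin{equation}\label{path}
\E\|B\|^2_{L^\infty(0,T;H)\cap L^2(0,T;V^\alpha)}\le C_T,\qquad \E[B]_{C^{1/4}([0,T];H^{-m})}\le C_T\sqrt\kappa,
\end{equation}
where $[\,\cdot\,]$ is the H\"older seminorm and $C_T$ is independent of $N$ and $\kappa$.
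\end{prop}

\begin{proof}
We have $D\ge E$ and $2\rho b_j^2\le1$. By \eqref{dE}, the generator applied to $e^{\rho E}$ is at most
\[
\kappa\rho\, e^{\rho E}(\Cz-E)\le\kappa\rho\,(K-e^{\rho E}).
\]
Hence solutions are global, and the Krylov--Bogoliubov argument gives an invariant measure under which $\E e^{\rho E}\le K$. Taking the mean of \eqref{dE} for the stationary solution gives $\E D\le\Cz/2$. Doob's inequality in \eqref{dE} then gives the first bound in \eqref{path}.

Next, $\|T_Bu\|_{H^{-m}}\le C\|B\|\|u\|$ and $\|(-\Delta)^\alpha B\|_{H^{-m}}\le C\|B\|$. So the $L^2(0,T;H^{-m})$ norm of the drift has mean at most $C_T\sqrt\kappa$. Since $\E[P_N\zeta]_{C^{1/4}([0,T];H)}\le C_T$, the second bound follows.
\end{proof}

\subsection{The measure near the zero field}

\begin{lem}\label{zero}
Let $d\in\{2,3\}$. Let $\mu$ be the one-time law of a solution from Proposition \ref{Galprop}, or of a stationary solution of \eqref{MRE} with $\gamma>d/2$. For $f\in C^2(\R)$ with bounded $f'$ and $f''$,
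\begin{equation}\label{ident}
\int\Big(f'(I)(\cc-2W)+2f''(I)\sum_jb_j^2\iota_j^2(B,e_j)^2\Big)\,d\mu=0 .
\end{equation}
If $\cc\ne0$, then $\mu$ satisfies \eqref{smallball}, with constants depending only on $\alpha$, an upper bound for $\Cz$ and a lower bound for $|\cc|$. Both conclusions pass to the limits $N\to\infty$ and $\kappa\to0$.
\end{lem}

\begin{proof}
Since $|\iota_j|\le\lambda_j^{-1/2}\le1$,
\begin{equation}\label{W}
|I|\le E,\qquad |W|\le\|B\|_{\alpha-1/2}^2\le\|B\|^{1/\alpha}\|B\|_\alpha^{2-1/\alpha}.
\end{equation}
The drift of $f(I)$ has mean zero by stationarity, and this is \eqref{ident}.

Let $\cc\ne0$, $\sigma=\operatorname{sgn}\cc$ and $t>0$. Take a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$, and set
\[
F(E,I)=(t+\sigma I)\,\chi(E/t).
\]
On the region $|I|\le E$ we have $\partial_EF\le0$. So the term $-2\kappa D\,\partial_EF$ in the drift of $F$ is non-negative. Moreover $\partial_I^2F=0$ and
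\[
|\partial_EF|+t|\partial_E^2F|+t|\partial_E\partial_IF|\le C\,1_{\{t/2<E\le t\}} .
\]
The quadratic variations of $E$ and $I$ grow at a rate at most $4\kappa\Cz E$. By \eqref{W} and \eqref{bounds}, $\int_{\{E\le t\}}|W|\,d\mu\le Ct^{1/(2\alpha)}$. Write $M(t)=\mu(E\le t)$. Since the drift of $F$ has mean zero,
\[
0\ge|\cc|\,M(t/2)-Ct^{1/(2\alpha)}-C\big(M(t)-M(t/2)\big).
\]
Thus $M(t/2)\le c_*M(t)+t^{1/(2\alpha)}$, where $c_*=C/(C+|\cc|)<1$. Iterating from $t=1$ gives \eqref{smallball}.

In both limits the laws converge weakly on $V^{\alpha-1/2}$. The bound \eqref{smallball} concerns open sets, so it persists. The integrand in \eqref{ident} is continuous on $V^{\alpha-1/2}$, and it is uniformly integrable by \eqref{W} and \eqref{bounds}. So \eqref{ident} persists as well.
\end{proof}

\subsection{Convergence of stationary solutions}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mathcal X$ be the intersection over $\varepsilon>0$ of the spaces $C([0,\infty);H^{-\varepsilon})\cap L^2_{\loc}([0,\infty);H^{\alpha-\varepsilon})$. It is a Polish space. By the Arzel\`a--Ascoli theorem and interpolation, any family of processes satisfying \eqref{path} is tight on $\mathcal X$. Stationarity and the bounds \eqref{bounds} and \eqref{path} survive convergence in law on $\mathcal X$, the bounds by lower semicontinuity.

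Fix $\kappa$, and let $B^N$ be the solutions from Proposition \ref{Galprop}. By Skorokhod's theorem we may assume that, along a subsequence, $(B^N,\zeta^N)\to(B_\kappa,\zeta)$ almost surely in $\mathcal X\times C([0,\infty);H)$. Here $\zeta^N$ is a copy of the noise that drives $B^N$. Increments of $\zeta$ after time $t$ remain independent of $(B_\kappa,\zeta)|_{[0,t]}$. So $\zeta$ is a Wiener process for the filtration generated by the pair.

By Fatou's lemma, almost surely $u(B^N)$ is bounded in $L^2(0,T;V^\gamma)$ along a further, random, subsequence. Since $B^N\to B_\kappa$ in $L^2(0,T;H)$, \eqref{law} identifies its weak limit as $u(B_\kappa)$. The products of the components of $B^N$ and $u(B^N)$ therefore converge in distributions. Hence $B_\kappa$ is a stationary solution.

These solutions satisfy \eqref{path} uniformly in $\kappa$. Applying Skorokhod's theorem again to the solutions and their noises, we get $B_\kappa\to B$ in $\mathcal X$ almost surely along a sequence $\kappa\to0$. The second bound in \eqref{path} shows that $B$ is independent of time. The remaining assertions follow from Proposition \ref{limit} and Lemma \ref{zero}.
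\end{proof}

\section{The second variation of energy}

This section is deterministic. For $\gamma>d/2$ we fix exponents
\begin{equation}\label{exp}
d/2<\gamma'<\gamma,\qquad 0<s<1,\qquad s+\gamma'>1+d/2 .
\end{equation}

\subsection{Boundedness and symmetry}

The derivative of $R_\xi$ at $B$ in the direction $v$ is $(S_B\xi,v)$. If $B_t$ is the push-forward of $B$ by the flow of $\xi$, then $\partial_tB_t=T_{B_t}\xi$. So the first two derivatives of $\frac12\|B_t\|^2$ at $t=0$ are $R_\xi(B)$ and $\Q_B(\xi,\xi)$.

\begin{prop}\label{form}
Let $B\in V^1$.
\begin{itemize}
\item[(i)] For $\xi\in V^{\gamma'}$, we have $T_B\xi\in H$ and $\|S_B\xi\|+\|T_B\xi\|\le C\|B\|_1\|\xi\|_{\gamma'}$.
\item[(ii)] For smooth $\xi$, the map $(B,\eta)\mapsto\Q_B(\xi,\eta)$ extends continuously to $V^s\times V^{\gamma'}$, and
\[
|\Q_B(\xi,\eta)|\le C_\xi\|B\|\,\|B\|_s\,\|\eta\|_{\gamma'} .
\]
If $\eta$ is smooth as well, it is continuous in $B\in H$.
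\item[(iii)] If $B$ is an equilibrium, then $\Q_B$ is symmetric. Adding a constant vector to $\xi$ changes neither $S_B\xi$ nor $\Q_B(\xi,\xi)$.
\end{itemize}
\end{prop}

\begin{proof}
Multiplication maps $H^{a_1}\times H^{a_2}$ to $L^2$ when $a_1,a_2\ge0$ and $a_1+a_2>d/2$. This gives (i). With $M=\nabla\xi+{}^t\nabla\xi$, integration by parts gives
\[
\Q_B(\xi,\eta)=\int_{\T^d}\Big((B\cdot\nabla\eta)\cdot MB+\frac12B\cdot(\eta\cdot\nabla M)B\Big)dx .
\]
The same product rule, with $a_1=s$ and $a_2=\gamma'-1$, gives (ii).

For (iii), write $L_\xi B=T_B\xi=-[\xi,B]$, where $[\xi,\eta]=\xi\cdot\nabla\eta-\eta\cdot\nabla\xi$. Differentiating $R_\xi(B)=(B,L_\xi B)$, we find for smooth fields that $\Q_B(\xi,\eta)=(L_\eta B,L_\xi B)+(B,L_\xi L_\eta B)$. By the Jacobi identity,
\[
\Q_B(\xi,\eta)-\Q_B(\eta,\xi)=-R_{[\xi,\eta]}(B).
\]
This extends to $B\in V^1$ by density, and the right-hand side vanishes at equilibria. The last claim follows from symmetry, because $S_B$ annihilates constants.
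\end{proof}

By (ii), $\Theta$ is lower semicontinuous for the $L^2$ topology. For $d=3$ we will use the identities
\begin{equation}\label{3D}
T_B\xi=\nabla\times(\xi\times B),\qquad S_B\xi=T_B\xi+J\times\xi+\nabla(B\cdot\xi).
\end{equation}

\subsection{The response functional}

\begin{prop}\label{response}
Let the noise be non-degenerate and let $B\in V^1$.
\begin{itemize}
\item[(i)] If $\Theta(B)<\infty$, then for each $v\in\mathcal T$ there is a constant $C_v$ such that
\begin{equation}\label{finite}
(S_B\xi,v)^2\le C_v\,\Q_B(\xi,\xi)\qquad\textrm{for all solenoidal }\xi\in C^1(\T^d).
\end{equation}
\item[(ii)] If $\Theta(B)=0$, then $B=0$.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $\xi$ by $t\xi$ in \eqref{Theta} shows that $\Q_B(\xi,\xi)\ge0$ and $(S_B\xi,e_j)^2\le\theta_B(e_j)\Q_B(\xi,\xi)$. Every $v\in\mathcal T$ is a finite combination of the $e_j$, and both sides of \eqref{finite} are continuous in $\xi\in C^1$. This proves (i).

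If $\Theta(B)=0$, then $\int v\cdot S_B\xi\,dx=0$ for all $v,\xi\in\mathcal T$, and for their complex combinations. Fix $m,k_0\in\Z^d\setminus\{0\}$ and a unit vector $w\perp k_0$. Let $k=Nk_0$ with $N$ large, and let $w'$ be the projection of $w$ onto $(k+m)^\perp$. The choice $v=we^{ik\cdot x}$, $\xi=w'e^{-i(k+m)\cdot x}$ gives
\[
(\hat B_m\cdot k)(w\cdot w')+(w\cdot m)(w'\cdot\hat B_m)=0 .
\]
Divide by $N$ and let $N\to\infty$. Since $w'\to w$, we get $\hat B_m\cdot k_0=0$. As $m$ and $k_0$ are arbitrary, $B=0$.
\end{proof}

\subsection{An unstable equilibrium}\label{example}

The following computation exhibits the known coalescence instability of the cellular field \cite{LS}. Let $d=2$, $B=\nabla^\perp\phi$ and $\xi=\nabla^\perp g$, where
\[
\phi=\cos x\cos y,\qquad g=\sin y-\tfrac1{24}\sin3y+\tfrac18\cos2x\sin y .
\]
Then $T_B\xi=\nabla^\perp\psi$ with
\[
\psi=-\xi\cdot\nabla\phi=-\tfrac1{32}\big((17+11\cos2y-2\cos4y)\sin x+(3-\cos2y)\sin3x\big).
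\]
The flow of $\xi$ preserves $\|\phi\|$, and $-\Delta\phi=2\phi$. Hence
\[
\Q_B(\xi,\xi)=\|\nabla\psi\|^2-2\|\psi\|^2=-\frac{9\pi^2}{512}<0 .
\]
So an $L^2$ neighborhood of $B$ contains no stable equilibrium.

Suppose now that exactly the modes with $\lambda_j=2$ are forced. Then the stationary Ornstein--Uhlenbeck process on that eigenspace solves \eqref{MRE} with $u=0$. Its law does not depend on $\kappa$ and gives positive mass to the neighborhood. Thus Theorem \ref{thmB} fails without an assumption on the noise.

\section{Fluctuations of the velocity}

We prove Theorem \ref{thmB}. Let $\gamma>d/2$ and $\mu_\kappa\to\mu_0$, and put $y_\kappa=u_\kappa/\sqrt\kappa$. We first pass to a subsequence that realizes the lower limit in \eqref{lower}. By \eqref{bounds}, the laws of $(B_\kappa(0),y_\kappa(0))$ are tight on $V^s\times V^{\gamma'}$, with the exponents \eqref{exp}. Along a further subsequence they converge to a measure $\pi$ with first marginal $\mu_0$. By lower semicontinuity,
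\begin{equation}\label{pi}
\int\big(\|B\|_\alpha^2+\|y\|_\gamma^2\big)\,d\pi\le\frac{\Cz}2,\qquad \int\|y\|_\gamma^2\,d\pi\le\liminf_{\kappa\to0}\frac1\kappa\E\|u_\kappa\|_\gamma^2 .
\end{equation}
We disintegrate $\pi(dB,dy)=\pi_B(dy)\,\mu_0(dB)$. For $\mu_0$-almost every $B$, the field $B$ is an equilibrium in $V^1$ and $\int\|y\|_\gamma^2\,d\pi_B<\infty$.

\subsection{The Lyapunov equation}

Set $q_B(\xi)=\sum_jb_j^2(S_B\xi,e_j)^2$.

\begin{lem}[Lyapunov equation]\label{Lyap}
For $\mu_0$-almost every $B$,
\begin{equation}\label{Lyapeq}
\int(y,\xi)_\gamma\,\Q_B(\xi,y)\,\pi_B(dy)=\frac12\,q_B(\xi)\qquad\textrm{for all }\xi\in V^\gamma .
\end{equation}
\end{lem}

Only second moments of $y_\kappa$ are under control, so we cannot pass to the limit with a quadratic test function. We use a bounded one first.

\begin{prop}\label{cos}
Let $\xi\in\mathcal T$ and $\chi(B)=\chi_0((B,e_1),\dots,(B,e_n))$ with $\chi_0\in C^2_b(\R^n)$. Then
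\begin{equation}\label{coseq}
\int\chi(B)\Big(\Q_B(\xi,y)\sin(y,\xi)_\gamma-\frac12\,q_B(\xi)\cos(y,\xi)_\gamma\Big)\,d\pi=0 .
\end{equation}
\end{prop}

\begin{proof}
We drop the index $\kappa$ from $B$ and $y$. By \eqref{law}, $Y=(y,\xi)_\gamma$ equals $-\kappa^{-1/2}R_\xi(B)$. Remark \ref{Ito} applies to the quadratic form $R_\xi$ and gives
\[
dY=\big(-\Q_B(\xi,y)+\sqrt\kappa\,r\big)dt-\sum_jb_j(S_B\xi,e_j)\,d\beta_j,
\]
where
\[
r=\langle(-\Delta)^\alpha B,S_B\xi\rangle-\sum_jb_j^2R_\xi(e_j),\qquad |r|\le C_\xi\big(1+\|B\|_\alpha^2\big).
\]
The coordinates of $B$ satisfy
\[
d(B,e_i)=\big(\sqrt\kappa\,(T_By,e_i)-\kappa\lambda_i^\alpha(B,e_i)\big)dt+\sqrt\kappa\,b_i\,d\beta_i,\qquad |(T_By,e_i)|\le C_i\|B\|\|y\| .
\]
We apply It\^o's formula to $\chi(B)\cos Y$ and take the mean. By \eqref{bounds}, the term with $r$ and all terms containing derivatives of $\chi_0$ have mean $O(\sqrt\kappa)$. Stationarity therefore gives
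\begin{equation}\label{approx}
\E\,\chi(B)\Big(\Q_B(\xi,y)\sin Y-\frac12\,q_B(\xi)\cos Y\Big)=O(\sqrt\kappa).
\end{equation}
By Proposition \ref{form} (ii), the integrand is continuous on $V^s\times V^{\gamma'}$. By interpolation it is bounded by
\[
C\big(\|B\|^{2-s}\|B\|_1^s\|y\|_\gamma+\|B\|^2\big).
\]
Here $\|B\|_1$ and $\|y\|_\gamma$ are bounded in $L^2(\Omega)$, all moments of $\|B\|$ are bounded, and $s/2+1/2<1$. By H\"older's inequality, the integrand is bounded in $L^{1+\delta}(\Omega)$ for some $\delta>0$, uniformly in $\kappa$. So we can pass to the limit in \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lyap}]
The functions $\chi$ determine finite signed measures on $H$. Hence, for $\mu_0$-almost every $B$, the bracket in \eqref{coseq} has zero $\pi_B$-mean, simultaneously for all finite rational combinations $\xi$ of the $e_j$. Replacing $\xi$ by $t\xi$ with rational $t>0$ gives
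\[
\int\Q_B(\xi,y)\,\frac{\sin\big(t(y,\xi)_\gamma\big)}{t}\,\pi_B(dy)=\frac12\,q_B(\xi)\int\cos\big(t(y,\xi)_\gamma\big)\,\pi_B(dy).
\]
With $B$ fixed, the left integrand is bounded by a constant times $\|y\|_\gamma^2$. Letting $t\to0$ gives \eqref{Lyapeq} for these $\xi$. By Proposition \ref{form} (i), both sides of \eqref{Lyapeq} are continuous in $\xi\in V^\gamma$.
\end{proof}

\subsection{The spectrum of the second variation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix an equilibrium $B\in V^1$ for which $\int\|y\|_\gamma^2\,d\pi_B<\infty$ and \eqref{Lyapeq} holds. The form $\Q_B$ is symmetric and bounded on $V^{\gamma'}$, and $V^\gamma$ embeds compactly in $V^{\gamma'}$. So there are an orthonormal basis $\{\xi_n\}$ of $V^\gamma$ and real numbers $m_n$ such that $\Q_B(\xi_n,\eta)=m_n(\xi_n,\eta)_\gamma$ for $\eta\in V^\gamma$. Taking $\xi=\xi_n$ in \eqref{Lyapeq}, we obtain
\begin{equation}\label{mode}
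m_n\int(y,\xi_n)_\gamma^2\,\pi_B(dy)=\frac12\sum_jb_j^2(S_B\xi_n,e_j)^2 .
\end{equation}

Suppose that $m_n\le0$. Then the right-hand side of \eqref{mode} vanishes. Since every $b_j$ is nonzero, $S_B\xi_n$ is orthogonal to $H$. But $T_B\xi_n\in H$, so
\[
m_n=(S_B\xi_n,T_B\xi_n)=0 .
\]
Thus no eigenvalue is negative, and $B$ is stable. Displacements with nonzero mean are covered by Proposition \ref{form} (iii).

We have also shown that $(S_B\xi_n,e_j)=0$ for all $j$ when $m_n=0$. For $\xi=\sum_na_n\xi_n$ it follows that
\[
2(S_B\xi,e_j)-\Q_B(\xi,\xi)=\sum_{m_n>0}\big(2a_n(S_B\xi_n,e_j)-m_na_n^2\big)\le\sum_{m_n>0}\frac{(S_B\xi_n,e_j)^2}{m_n}.
\]
Take the supremum over $\xi$, multiply by $b_j^2$ and sum over $j$. By \eqref{mode},
\[
\Theta(B)\le2\sum_{m_n>0}\int(y,\xi_n)_\gamma^2\,\pi_B(dy)\le2\int\|y\|_\gamma^2\,\pi_B(dy).
\]
Integrating in $B$ and using \eqref{pi} gives \eqref{FDI} and \eqref{lower}. The last assertion follows from Proposition \ref{response} (ii).
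\end{proof}

\section{Resonant surfaces and finite Fourier mode solutions}

Let $d=3$, and let the noise be non-degenerate. By \eqref{FDI}, $\Theta(B)$ is almost surely finite. We derive Theorems \ref{thmC} and \ref{thmD} from its consequence \eqref{finite}.

\subsection{Resonant surfaces}

\begin{lem}\label{res}
Let $B\in V^1$ be an equilibrium with $\Theta(B)<\infty$. Then no regular pressure surface of $B$ contains a closed field line.
\end{lem}

\begin{proof}
Let $\Sigma\subset\{P=c\}$ be a regular pressure surface. Near $\Sigma$, the $C^2$ fields $B$ and $J$ commute, are linearly independent, and are tangent to the level sets of $P$. By Arnold's construction \cite[Chapter II]{AK}, their flows provide $C^2$ coordinates $(P,\vartheta)\in(c-\delta,c+\delta)\times\T^2$ in which
\[
B=\omega(P)\cdot\partial_\vartheta,\qquad J=\nu(P)\cdot\partial_\vartheta .
\]
The vectors $\omega(P),\nu(P)\in\R^2$ are linearly independent and $C^1$ in $P$. Suppose that $\Sigma$ contains a closed field line. Then $m\cdot\omega(c)=0$ for some $m\in\Z^2\setminus\{0\}$, and hence $m\cdot\nu(c)\ne0$.

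Take $h_0\in C_c^\infty(-1,1)$ with integral one. For $0<\epsilon<\delta$, set
\[
h=h_0\Big(\frac{P-c}{\epsilon}\Big),\qquad X=\nabla(m\cdot\vartheta)\times\nabla P,\qquad \xi=h\cos(m\cdot\vartheta)\,X .
\]
Extended by zero, $\xi$ is a solenoidal $C^1$ field. We have
\[
\xi\times B=h\,(m\cdot\omega)\cos(m\cdot\vartheta)\,\nabla P,\qquad \xi\times J=h\,(m\cdot\nu)\cos(m\cdot\vartheta)\,\nabla P .
\]
The curl of the first field is $T_B\xi=-h\,(m\cdot\omega)\sin(m\cdot\vartheta)X$. It is pointwise orthogonal to $J\times\xi$. It is also $O(\epsilon)$ and supported in a set of volume $O(\epsilon)$, because $m\cdot\omega(c)=0$. By \eqref{3D},
\[
\Q_B(\xi,\xi)=\|T_B\xi\|^2=O(\epsilon^3).
\]
For $v\in\mathcal T$, \eqref{3D} and the coarea formula give
\[
(S_B\xi,v)=-\epsilon\,(m\cdot\nu(c))\int_\Sigma\cos(m\cdot\vartheta)\,v\cdot n\,dS+o(\epsilon),\qquad n=\frac{\nabla P}{|\nabla P|}.
\]
By \eqref{finite}, the surface integral vanishes for every $v\in\mathcal T$. By density it vanishes for $v=\nabla\times A$, with any smooth $A$. Stokes' theorem then gives
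\[
\int_\Sigma A\cdot\big(n\times\nabla\cos(m\cdot\vartheta)\big)\,dS=0\qquad\textrm{for all smooth }A .
\]
So $\cos(m\cdot\vartheta)$ is constant on $\Sigma$, which is impossible for $m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion follows from \eqref{FDI} and Lemma \ref{res}. In the coordinates above, the direction of $\omega(P)$ is continuous and never rational. Hence it is constant.
\end{proof}

\subsection{Finite Fourier mode solutions}

\begin{lem}\label{FFMlem}
If $B\in\FFM$ and $\Theta(B)<\infty$, then $B\in\ERO$.
\end{lem}

We use the following classification, which extends the two-dimensional result of \cite{EHS}.

\begin{prop}[Kishimoto--Yoneda {\cite[Theorem 1.4]{KY}}]
Every nonzero $B\in\FFM$ has one of the following forms:
\begin{itemize}
\item[(a)] $B$ depends only on $z=n\cdot x$, for some primitive $n\in\Z^3$;
\item[(b)] $B=we$, where $e\cdot\nabla w=0$;
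\item[(c)] $B=e\times\nabla\phi+G(\phi)e$, where $e\cdot\nabla\phi=0$, $-\Delta\phi=\lambda^2\phi\not\equiv0$, and $G$ is a real polynomial;
\item[(d)] $B$ is an eigenfield of the curl.
\end{itemize}
In \textup{(b)} and \textup{(c)}, $e$ is a unit normal to a plane spanned by integer vectors.
\end{prop}

\begin{proof}[Proof of Lemma \ref{FFMlem}]
\emph{Case} (a). Here $B\cdot n=0$ and $J=n\times B'$, where the prime denotes $d/dz$. Let $k\in\Z^3\setminus\{0\}$ be orthogonal to $n$, and put $\ell=n\times k$. For a smooth periodic function $h$, we use \eqref{finite} with
\[
\xi=h(z)\cos(k\cdot x)\,\ell,\qquad v=\cos(k\cdot x)\,n .
\]
We have $T_B\xi=-h\,(k\cdot B)\sin(k\cdot x)\,\ell$ and $J\times\xi=-h\,(\ell\cdot B')\cos(k\cdot x)\,n$. By \eqref{3D} and \eqref{finite},
\[
\Big(\int_\T h\,\ell\cdot B'\,dz\Big)^2\le C_k\int_\T h^2(k\cdot B)^2\,dz .
\]
The choice $h=\ell\cdot B'/((k\cdot B)^2+\epsilon)$ gives
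\begin{equation}\label{shear}
\int_\T\frac{(\ell\cdot B')^2}{(k\cdot B)^2+\epsilon}\,dz\le C_k\qquad\textrm{for all }\epsilon>0 .
\end{equation}
In particular, $\ell\cdot B'=0$ wherever $k\cdot B=0$.

Suppose that $B=f(z)w$ for a fixed vector $w$. Choosing $k$ with $\ell\cdot w\ne0$, we get $f'/f\in L^2$ from \eqref{shear}. This is impossible, since $f$ is a nonzero trigonometric polynomial with mean zero, and so has a zero of finite order.

Therefore the direction of $B$ is non-constant on some interval where $B\ne0$. Integer directions are dense in $n^\perp$. So there are infinitely many $z\in\T$ at which $B(z)$ is orthogonal to one of the vectors $k$. At such a point $B$ is parallel to $\ell$, and hence $B\cdot B'=0$. It follows that $|B|$ is constant. In an orthonormal frame of $n^\perp$, the function $B_1+iB_2$ is then a trigonometric polynomial of constant modulus, that is, a monomial. Hence $B\in\ERO$.

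\emph{Case} (b). The function $P=-w^2/2$ is non-constant. On its regular level sets all field lines are closed, because $e$ is a rational direction. This contradicts Lemma \ref{res}.

\emph{Case} (c). We compute
\[
J=-\lambda^2\phi\,e-G'(\phi)\,e\times\nabla\phi,\qquad P=\tfrac12\big(\lambda^2\phi^2-G(\phi)^2\big).
\]
If the polynomial $(\lambda t-G(t))(\lambda t+G(t))$ is constant, then $G(t)=\pm\lambda t$ and $J=\mp\lambda B$.

Suppose that it is not constant. The analytic function $P$ has finitely many critical values, and each of its values corresponds to finitely many values of $\phi$. To contradict Lemma \ref{res}, it is therefore enough to find closed field lines on infinitely many level sets of $\phi$. We may do this on a finite cover $\T'\times(\R/L\Z)e$ of $\T^3$, where $\T'$ is a flat two-torus orthogonal to $e$.

Since $G(\phi)$ has mean zero, $G(c_0)=0$ for some $c_0$ in the range of $\phi$. Choose an open interval $U$ in the range of $\phi$ which has $c_0$ as an endpoint and contains no critical value of $\phi$. A component of $\phi^{-1}(U)$ in $\T'$ is an annulus filled with closed orbits of $e\times\nabla\phi$. Their period $\mathsf T(c)$ is continuous on $U$, and $\int_U\mathsf T\,dc$ is the area of the annulus, so it is finite.

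In one period, a field line at the level $c$ advances by $G(c)\mathsf T(c)$ along $e$. It is closed if this number lies in $L\mathbb Q$. Since $|G(c)|\le C|c-c_0|$ and $\mathsf T$ is integrable, $G\mathsf T$ is not a nonzero constant. It is thus either identically zero or a non-constant continuous function. In both cases it takes values in $L\mathbb Q$ for infinitely many $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The first assertion follows from \eqref{FDI} and Lemma \ref{FFMlem}.

Assume that $\cc=0$ and that (C1) holds. Then $\mu_0(\ERO)=1$. If $\nabla\times B=\tau B$, then $I=\|B\|^2/\tau$ and $W=|\tau|^{2\alpha}I$. Moreover,
\[
\sum_jb_j^2\iota_j^2(B,e_j)^2\le\frac{\Cz\|B\|^2}{\tau^2}\le\Cz|I| .
\]
Let $g$ be a smooth odd function with $g=1$ on $[1,\infty)$. We use \eqref{ident} for $\mu_0$ with $f'(t)=g(t/\delta)$. The term containing $f''$ is bounded by $C\,1_{\{0<|I|<\delta\}}$, so its integral tends to zero as $\delta\to0$. We conclude that $\int|W|\,d\mu_0=0$, and hence $\mu_0=\delta_0$.
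\end{proof}

\begin{rem}\label{ABC}
Let $\nabla\times B=\pm B$. The form $\mathcal A(v,w)=(v,w)\mp(\operatorname{curl}^{-1}v,w)$ is non-negative on $H$. By \eqref{3D}, $(S_B\xi,v)=\mathcal A(T_B\xi,v)$ and $\Q_B(\xi,\xi)=\mathcal A(T_B\xi,T_B\xi)$. Hence $B$ is stable, $\theta_B(v)\le\mathcal A(v,v)$, and $\Theta(B)\le\Cz\mp\cc$. So the conditions of Theorem \ref{thmB} cannot decide whether these fields carry mass. For higher eigenvalues, numerical work indicates that typical eigenfields are unstable \cite{EZYB}. Every eigenfield that violates the energy principle lies outside the support of $\mu_0$.
\end{rem}

\begin{thebibliography}{BFKK58}

\bibitem[AJPS25]{AJPS} K. Abe, I.-J. Jeong, F. Pasqualotto and N. Sato, \emph{MHS equilibria in the non-resistive limit to the randomly forced resistive magnetic relaxation equations}, arXiv:2506.08394.

\bibitem[AK21]{AK} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, 2nd ed., Springer, 2021.

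\bibitem[BFKK58]{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, \emph{An energy principle for hydromagnetic stability problems}, Proc. Roy. Soc. London Ser. A 244 (1958).

\bibitem[BFV22]{BFV} R. Beekie, S. Friedlander and V. Vicol, \emph{On Moffatt's magnetic relaxation equations}, Comm. Math. Phys. 390 (2022).

\bibitem[Bre14]{Bre} Y. Brenier, \emph{Topology-preserving diffusion of divergence-free vector fields and magnetic relaxation}, Comm. Math. Phys. 330 (2014).

\bibitem[CL26]{CL} G. Ciampa and R. Luc\`a, \emph{Magnetic relaxation for the MHD equations via the stable manifold method}, arXiv:2607.21328.

\bibitem[CP23]{CP} P. Constantin and F. Pasqualotto, \emph{Magnetic relaxation of a Voigt--MHD system}, Comm. Math. Phys. 402 (2023).

\bibitem[EH\v S17]{EHS} T. Elgindi, W. Hu and V. \v Sver\'ak, \emph{On 2d incompressible Euler equations with partial damping}, Comm. Math. Phys. 355 (2017).

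\bibitem[EZYB15]{EZYB} W. E. East, J. Zrake, Y. Yuan and R. D. Blandford, \emph{Spontaneous decay of periodic magnetostatic equilibria}, Phys. Rev. Lett. 115 (2015).

\bibitem[FG95]{FG} F. Flandoli and D. Gatarek, \emph{Martingale and stationary solutions for stochastic Navier--Stokes equations}, Probab. Theory Related Fields 102 (1995).

\bibitem[FW12]{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem[GLT26]{GLT} J. G\'omez-Serrano, L. Liehr and M. A. Taylor, \emph{Counterexamples to Grad's conjecture}, arXiv:2609.24739.

\bibitem[Gra67]{Gra} H. Grad, \emph{Toroidal containment of a plasma}, Phys. Fluids 10 (1967).

\bibitem[HJLY16]{HJLY} W. Huang, M. Ji, Z. Liu and Y. Yi, \emph{Concentration and limit behaviors of stationary measures}, arXiv:1607.06177.

\bibitem[Kat91]{Kat} G. S. Katzenberger, \emph{Solutions of a stochastic differential equation forced onto a manifold by a large drift}, Ann. Probab. 19 (1991).

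\bibitem[KR81]{KR} N. V. Krylov and B. L. Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981).

\bibitem[KS12]{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem[Kuk04]{Kuk} S. B. Kuksin, \emph{The Eulerian limit for 2D statistical hydrodynamics}, J. Stat. Phys. 115 (2004).

\bibitem[KY22]{KY} N. Kishimoto and T. Yoneda, \emph{Characterization of three-dimensional Euler flows supported on finitely many Fourier modes}, arXiv:2110.08039; J. Math. Fluid Mech. 24 (2022).

\bibitem[Lan26]{Lan} M. Landreman, \emph{Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces}, arXiv:2609.26742.

\bibitem[LS93]{LS} D. W. Longcope and H. R. Strauss, \emph{The coalescence instability and the development of current sheets in two-dimensional magnetohydrodynamics}, Phys. Fluids B 5 (1993).

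\bibitem[Mof85]{Mof85} H. K. Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1. Fundamentals}, J. Fluid Mech. 159 (1985).

\bibitem[Mof86]{Mof86} H. K. Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 2. Stability considerations}, J. Fluid Mech. 166 (1986).

\bibitem[New59]{New} W. A. Newcomb, \emph{Magnetic differential equations}, Phys. Fluids 2 (1959).

\end{thebibliography}
\end{document}
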